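\documentclass[reprint,amsmath,amssymb,aps,prb,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\prlsection}[1]{\vspace{6pt}\noindent\textbf{\textsc{#1.}}---}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Asymptotically optimal weight-8 self-dual bivariate bicycle codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-dual bivariate bicycle codes with weight-8 stabilizers support transversal CNOT, Hadamard, and $S$ gates. The best instances so far come from computer searches, which reach $kd^2/n=12.8$. Here we determine the supremum of this figure of merit. Viewing the codes as quotients of the three-dimensional checkerboard model, we derive a closed formula for $k$ and prove that every connected code with $k>4$ has $kd^2/n<24$, whatever its size and stabilizer range. We then construct explicit codes with parameters $[[8j^2(j+1)(\ell^2+\ell+1),\,12j-2,\,4j\ell]]$ for all even $j\ge4$ and all $\ell\ge2$. Their distances are proved exactly, and $kd^2/n$ tends to $24$, so the constant is optimal. The single stabilizer pattern $f=1+x+x^{-1}y^3+y^{-5}$ already approaches $18.4$.
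\end{abstract}

\maketitle

\prlsection{Introduction}
The cost of quantum error correction is governed by the parameters $[[n,k,d]]$ of the code. In two dimensions the usual measure of efficiency is $kd^2/n$, which is bounded by a constant depending on the stabilizer range~\cite{BPT}. By this measure, bivariate bicycle (BB) codes~\cite{BB,twisted} do much better than the toric code~\cite{Kitaev}. Color codes~\cite{color} are less efficient, but their self-duality provides transversal Clifford gates.

Liang and Chen~\cite{LC} joined the two features in self-dual BB codes. They showed that weight 6 yields only copies of the color code, and searched the weight-8 codes with $n\le200$ and $k>4$. Their best code is $[[160,8,16]]$, with $kd^2/n=12.8$. Such codes have since entered fault-tolerant architectures~\cite{STAR}, but to our knowledge this value has not been exceeded. The stacked codes of Liu, Xu, and Xu~\cite{stacked} do not surpass it over abelian groups. With reflections, which take them outside the BB class, they reach $16.3$ among codes of exactly known distance. The general upper bounds for abelian two-block codes~\cite{WP,HAW} do not prevent $kd^2/n$ from growing with the stabilizer range.

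In this work, we show that the supremum of $kd^2/n$ over connected weight-8 self-dual BB codes with $k>4$ is exactly $24$. Theorem~\ref{thm:k} gives the logical dimension of every such code in closed form. Theorem~\ref{thm:upper} proves the upper bound. Theorem~\ref{thm:family} and Corollary~\ref{cor:BB} give explicit codes, with exact distances, that approach it.

Examples are listed in Table~\ref{tab:codes}. Over groups with three generators we also obtain $[[2808,30,36]]$ and $[[9288,30,72]]$, with $kd^2/n=13.85$ and $16.74$. These codes are long, and they do not alter the tables of Ref.~\cite{LC} for $n\le200$. All results are proved analytically.

\begin{table*}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$[[n,k,d]]$ & $(j,\ell)$ & $f(x,y)$ & $\vec a_1$ & $\vec a_2$ & $kd^2/n$\\ \hline
$[[13440,46,64]]$ & $(4,4)$ & $1+x+x^{-1}y^{3}+y^{-5}$ & $(8,168)$ & $(40,0)$ & 14.02\\ \hline
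$[[58240,46,144]]$ & $(4,9)$ & $1+x+x^{-1}y^{3}+y^{-5}$ & $(8,368)$ & $(80,40)$ & 16.38\\ \hline
$[[223776,70,240]]$ & $(6,10)$ & $1+x+x^{-1}y^{5}+y^{-7}$ & $(12,852)$ & $(132,48)$ & 18.02\\ \hline
$[[2351232,142,576]]$ & $(12,12)$ & $1+x+x^{-1}y^{11}+y^{-13}$ & $(24,3768)$ & $(312,0)$ & 20.04\\ \hline
\end{tabular}
\caption{Weight-8 self-dual BB codes from Corollary~\ref{cor:BB}, on twisted tori with basis vectors $\vec a_1,\vec a_2$. All distances are exact.}
\label{tab:codes}
\end{table*}

\prlsection{Algebraic--geometric methods}
Let $G$ be a finite abelian group, and let
\begin{equation}
f=1+M_1+M_2+M_3,\qquad M_i\in G.
\end{equation}
The qubits form two copies of $G$. Each $t\in G$ defines an $X$-check and a $Z$-check, both supported on $(tf,\,t\overline f)$, where the bar inverts group elements. For $G=\Z^2/\langle\vec a_1,\vec a_2\rangle$ this is the general weight-8 self-dual BB code~\cite{LC}, since multiplying $f$ by a monomial only relabels qubits. We also allow groups that need three generators. We assume that the code is \emph{connected}, meaning that the $M_i$ generate $G$. Any other code is a direct sum of copies of a connected code with the same $kd^2/n$.

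Let $\cS\subset\Z_2^n$ be the span of the check supports, and let $\langle\cdot,\cdot\rangle$ be the overlap modulo 2. Logical operators of either Pauli type are described by $\cH=\cS^\perp/\cS$. This space has dimension $k$, the overlap is nondegenerate on it, and $d$ is the least weight in $\cS^\perp\setminus\cS$.

Translation-invariant codes can be viewed as compactified fracton models~\cite{Dua,HAW}. In our case the parent has only three dimensions. Call a point of $\Z^3$ even or odd according to its coordinate sum, and let $D_3$ be the lattice of even points. Send its basis $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ to $M_1,M_2,M_3$, and let $\Lambda$ be the kernel of the map $D_3\to G$. Place the two qubits labeled by $c\in D_3/\Lambda$ at $c$ and $c+(1,1,1)$. The check labeled by $c$ then acts on the cube $c+\{0,1\}^3$. Thus the code is the checkerboard model~\cite{VHF} on $\Z^3/\Lambda$, with $n=[\Z^3:\Lambda]$. Conversely, every full-rank $\Lambda\subset D_3$ defines a connected code.

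For $i=1,2,3$, define
\begin{equation}
m_i=\gcd\{\lambda_i:\lambda\in\Lambda\},\qquad
\varphi_i(\lambda)=\lambda_i/m_i \bmod 2 .
\end{equation}
Each $\varphi_i$ is a nonzero linear form on $\Lambda/2\Lambda$. Let $r$ be the dimension of their span. Since $\Lambda\subset D_3$,
\begin{equation}
m_1\varphi_1+m_2\varphi_2+m_3\varphi_3=0 .
\label{eq:parity}
\end{equation}
Finally, set
\begin{equation}
Q(\lambda)=\sum_i m_i\binom{\lambda_i/m_i}{2}\bmod 2 .
\end{equation}
When $r=1$, Eq.~\eqref{eq:parity} makes $Q$ additive. Put $\eta=1$ if $r=1$ and $Q\in\{0,\varphi_1\}$, and $\eta=0$ otherwise.

\begin{theorem}[Logical dimension]\label{thm:k}
Every connected code has
\begin{equation}
k=2\,(m_1+m_2+m_3-r+\eta).
\end{equation}
\end{theorem}

\begin{example}
The $[[160,8,16]]$ code of Ref.~\cite{LC} has $f=1+x+x^2y^2+x^{-1}y$ and $x^8=y^{10}=1$. Its lattice has basis $(1,6,3)$, $(0,8,8)$, $(10,20,10)$, so $(m_1,m_2,m_3)=(1,2,1)$. On this basis, $Q$ and all three $\varphi_i$ take the values $1,0,0$. Hence $r=\eta=1$ and $k=8$. An untwisted torus of even side $m$ has $r=3$, which gives the known value $k=6m-6$~\cite{VHF}.
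\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
There are $n/2$ checks of each type, so $k$ is twice the dimension of the space of relations among them. Regard the $M_i$ as independent variables, so that $R=\Z_2[M_1^{\pm1},M_2^{\pm1},M_3^{\pm1}]$ is the group algebra of $D_3$~\cite{Haah}. A relation is a $\Lambda$-periodic function $\sigma:D_3\to\Z_2$ whose linear extension to $R$ vanishes on the ideal $I=\langle f,\overline f\rangle$.

\emph{Solutions on the infinite lattice:}
We have
\[
M_1M_2M_3\overline f+f=(1+M_1)(1+M_2)(1+M_3).
\]
The ring $R/\langle f\rangle$ is a localization of $\Z_2[M_1,M_2]$, hence a unique factorization domain. In it the three factors become the distinct primes $1+M_1$, $1+M_2$, and $M_1+M_2$. Therefore $I=\bigcap_i\langle f,1+M_i\rangle$.

The annihilator of $\langle f,1+M_1\rangle=\langle1+M_1,M_2+M_3\rangle$ consists of the functions of the coordinate $c_1$ alone, and similarly for the other two ideals. The annihilator of an intersection is the sum of the annihilators. So the solutions are
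\[
\sigma(c)=F_1(c_1)+F_2(c_2)+F_3(c_3).
\]
A triple $(F_i)$ gives $\sigma=0$ exactly when $F_i(t)=a_i+\epsilon t$ with $a_1+a_2+a_3=0$. Indeed, shifts by $2e_i$ force each $F_i$ to have period 2, and evaluation at $0$ and on the basis of $D_3$ gives the rest. These triples form a three-dimensional space $K$.

\emph{Dimension count:}
The function $\sigma$ is periodic exactly when $\big(F_i(t+\lambda_i)+F_i(t)\big)_i\in K$ for all $\lambda\in\Lambda$. In particular,
\[
F_i(t+m_i)+F_i(t)=a_i+\epsilon_i t
\]
for some constants $a_i,\epsilon_i$. These constants and $m_i$ initial values parametrize $F_i$ freely. For every integer $q$,
\[
F_i(t+qm_i)+F_i(t)=qa_i+\epsilon_i\Big(qt+m_i\binom q2\Big).
\]
Periodicity first requires $\epsilon_1\varphi_1=\epsilon_2\varphi_2=\epsilon_3\varphi_3$. So the $\epsilon_i$ share a value $\epsilon$, and $\epsilon=1$ needs $r=1$. The remaining condition is $\sum_ia_i\varphi_i=\epsilon Q$. The solutions with $\epsilon=0$ form a space of dimension $3-r$, and a solution with $\epsilon=1$ exists exactly when $\eta=1$. After dividing by $K$, the relations have dimension $\sum_im_i+(3-r)+\eta-3$.
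\end{proof}

To study distances we use the layered structure of the checkerboard model~\cite{SSC}, and read each layer as a matching graph in the manner of Ref.~\cite{BW}. Let $\Lambda_i=\{\lambda\in\Lambda:\lambda_i=0\}$, a planar lattice of covolume $n/m_i$. Put $V_i=\Lambda_i/2\Lambda_i=\ker\varphi_i$, and write $[\lambda]$ for the class of $\lambda$.

The \emph{slab} $(i,s)$ consists of the planes $p_i=s$ and $p_i=s+1$. A \emph{domino} of this slab is a pair $\{p,p+e_i\}$ with $p_i=s$. Each domino lies in exactly two of the checks contained in the slab. With these checks as vertices and the dominoes as edges, we obtain a square lattice $\Gamma_{i,s}$ on the torus $\mathbb R^2/\Lambda_i$. Its edges have displacements $(\pm1,\pm1)$. Their midpoints are the integer points, which we call \emph{positions}. After projection along $e_i$, the lattices $\Gamma_{i,s}$ and $\Gamma_{i,s\pm1}$ are dual to each other. In any of them, the shortest closed walk with displacement $\lambda\in\Lambda_i$ has length $\|\lambda\|_\infty$, as for rotated toric codes~\cite{KP}.

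For a set of qubits $W$, let $W_{i,s}$ be the set of dominoes containing exactly one qubit of $W$. A check in the slab is a union of four dominoes, so $W_{i,s}$ is a cycle whenever $W\in\cS^\perp$. Denote its homology class by
\begin{equation}
h_{i,s}(W)\in V_i,\qquad s\in\Z/m_i\Z .
\end{equation}
A check contributes only face boundaries to these cycles. The collection $h=(h_{i,s})$ is therefore a linear map on $\cH$. We write a dot for the intersection form on $V_i$, which is nondegenerate.

We need two kinds of operators, both constructed in Appendix~\ref{app:ops}. They adapt the planon strings and cage operators of fracton models~\cite{SSC,cage} to a twisted torus. In both lemmas, entries are added when two slabs coincide.

\begin{lemma}[Ribbons]\label{lem:ribbon}
For every slab $(i,s)$ and every $\lambda\in\Lambda_i$, there is $P\in\cS^\perp$ of even weight at most $2\|\lambda\|_\infty$ such that
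\begin{enumerate}
\item[(a)] $\langle P,W\rangle=[\lambda]\cdot h_{i,s}(W)$ for all $W\in\cS^\perp$;
\item[(b)] $h(P)$ equals $[\lambda]$ in the slabs $(i,s\pm1)$ and vanishes elsewhere.
\end{enumerate}
\end{lemma}

\begin{lemma}[Cages]\label{lem:cage}
Suppose that $w^{(i)}\in\Lambda_i$ satisfy $w^{(1)}+w^{(2)}+w^{(3)}\in2\Lambda$. Then there is $C\in\cS^\perp$ such that, for each $i$, $h(C)$ equals $[w^{(i)}]$ in the slabs $(i,0)$ and $(i,1)$ and vanishes elsewhere. If $\Lambda\subset2\Z^3$, then $C$ has even weight at most $\sum_{t=1}^3\max_i|w^{(i)}_t|$.
\end{lemma}

\prlsection{Optimal self-dual bivariate bicycle codes}
We begin with the upper bound. The condition $k>4$ is the one adopted in Ref.~\cite{LC}. Write $m_{\max}=\max_im_i$.

\begin{theorem}[Upper bound]\label{thm:upper}
Every connected code with $k>4$ satisfies
\begin{equation}
k\le6m_{\max},\qquad d\le2\sqrt{\frac{n}{m_{\max}}},\qquad \frac{kd^2}{n}<24 .
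\end{equation}
\end{theorem}

\begin{proof}
The bound on $k$ follows from Theorem~\ref{thm:k}, because $\eta\le r$.

We claim that there is a direction $i$ with $m_i=m_{\max}\ge2$ in which every ribbon with $[\lambda]\ne0$ is a nontrivial logical operator. If $m_{\max}\ge3$, the slabs $(i,s\pm1)$ are distinct, so $h(P)\neq0$ and the claim holds.

Suppose that $m_{\max}\le2$. Up to order, Eq.~\eqref{eq:parity} allows only $(1,1,1)$ with $r=2$, $(1,1,2)$ with $r\le2$, and $(2,2,2)$. By Theorem~\ref{thm:k}, the condition $k>4$ leaves $(1,1,2)$ with $r=1$, and $(2,2,2)$. In both cases there is an $i$ with $m_i=2$ such that $V_i$ lies in the sum of the other two subspaces. In the first case all three subspaces coincide. In the second, take $i=1$ if $V_1=V_2$, and otherwise take $i=3$, since then $V_1+V_2=\Lambda/2\Lambda$. By Lemma~\ref{lem:cage}, every element of $V_i$ now occurs as $h_{i,s}$ of a cage. So a ribbon with $[\lambda]\ne0$ has odd overlap with some cage, which proves the claim.

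By Minkowski's theorem, a shortest nonzero $\lambda\in\Lambda_i$ has $\|\lambda\|_\infty\le\sqrt{n/m_i}$. It is primitive, so $[\lambda]\neq0$. Its ribbon gives the bound on $d$, and hence $kd^2/n\le24$.

Equality would force $\|\lambda\|_\infty=\sqrt{n/m_i}$. The squares of this side centered on $\Lambda_i$ would then tile the plane. Every lattice tiling of the plane by squares has two squares sharing a full side~\cite{SS}, so we could take $\lambda$ along a coordinate axis. The straight line of $\|\lambda\|_\infty$ qubits along $\lambda$ meets each check evenly and has class $[\lambda]$ in two adjacent slabs. This gives $d\le\sqrt{n/m_i}$, a contradiction.
\end{proof}

To approach the bound, all three lattices $\Lambda_i$ should nearly tile the plane by squares, while no cage is lighter than a ribbon. For $\ell\ge2$, let $\Delta=\ell^2+\ell+1$ and
\begin{equation}
\Omega=\{\lambda\in\Z^3:\lambda_1+\ell\lambda_2+\ell^2\lambda_3\equiv0 \bmod\Delta\}.
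\end{equation}

\begin{theorem}[Exact parameters]\label{thm:family}
Let $m_1,m_2,m_3$ be even, and suppose that $\mu=\min_im_i\ge6$ and $m_{\max}\le2\mu$. The code with $\Lambda=\operatorname{diag}(m_1,m_2,m_3)\,\Omega$ has parameters
\begin{equation}
[[\,m_1m_2m_3\Delta,\ \ 2(m_1+m_2+m_3)-6,\ \ 2\mu\ell\,]].
\end{equation}
\end{theorem}

\begin{corollary}[Bivariate form]\label{cor:BB}
For even $j\ge4$ and $\ell\ge2$, the self-dual BB code defined by
\begin{equation}
\begin{aligned}
f(x,y)&=1+x+x^{-1}y^{j-1}+y^{-j-1},\\
\vec a_1&=2j\,\big(1,\ (j+1)\ell+1\big),\\
\vec a_2&=2j\,\big(\ell+1,\ \ell-j\big)
\end{aligned}
\end{equation}
is connected and has parameters $[[8j^2(j+1)\Delta,\,12j-2,\,4j\ell]]$. Thus
\begin{equation}
\frac{kd^2}{n}=\frac{24j-4}{j+1}\cdot\frac{\ell^2}{\ell^2+\ell+1},
\end{equation}
and the constant $24$ in Theorem~\ref{thm:upper} is optimal for BB codes.
\end{corollary}

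\begin{example}
At fixed $j$ the stabilizer pattern does not depend on $\ell$, so the family is geometrically local in two dimensions. For $j=4$ we obtain $[[640\Delta,46,16\ell]]$, which exceeds $kd^2/n=12.8$ for all $\ell\ge4$ and tends to $18.4$. Taking $m_1=m_2=m_3=6$ in Theorem~\ref{thm:family} gives the three-generator codes $[[216\Delta,30,12\ell]]$, for which the ratio tends to $20$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
The lattice $\Omega$ has odd index $\Delta$ and contains $(1,1,1)$. It is invariant under cyclic shifts of the coordinates, because $\ell^3\equiv1 \bmod \Delta$. Hence $n=m_1m_2m_3\Delta$, and the $m_i$ agree with the invariants defined above. Reducing $\Omega$ modulo 2 identifies $\Lambda/2\Lambda$ with $\Z_2^3$, and the $\varphi_i$ with its coordinates. So $r=3$, and Theorem~\ref{thm:k} gives $k$.

Put $L=\mu\ell$. In this proof we describe vectors of $\Lambda$ by the corresponding vectors of $\Omega$. Passing back to $\Lambda$ multiplies norms by at least $\mu$.

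\emph{Short vectors:}
The section $\lambda_3=0$ of $\Omega$ has basis $u=(\ell,-1)$, $v=(1,\ell+1)$. The other two sections are its cyclic shifts. The norm of
\[
\alpha u+\beta v=\big(\alpha\ell+\beta,\ \beta(\ell+1)-\alpha\big)
\]
is at least $|\beta|\ell$ if $|\beta|\ge|\alpha|$, and at least $|\alpha|(\ell-1)+1$ otherwise. Also, $2u$ and $2u+v$ have norm at least $2\ell$. Up to sign, the nonzero vectors of norm below $2\ell$ are therefore among
\begin{equation}
\begin{array}{ll}
\text{class }[u]: & (\ell,-1),\\
\text{class }[v]: & (1,\ell+1),\ (2\ell-1,-\ell-3),\\
\text{class }[u+v]: & (\ell+1,\ell),\ (\ell-1,-\ell-2).
\end{array}
\label{eq:short}
\end{equation}
All of them have norm at least $\ell$. So every nonzero vector of $\Lambda_i$ has norm at least $L$.

Choose the cyclic shift of $u$ whose long coordinate is multiplied by $\mu$. Since $m_{\max}\le\mu\ell$, its norm in $\Lambda$ is exactly $L$. Its ribbon has $h\ne0$, so $d\le2L$.

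\emph{Classification of logical operators:}
Let $g(W)$ list the six sums of $h_{i,s}(W)$ over even $s$ and over odd $s$, for $i=1,2,3$. For $\kappa\in\Z_2^3$, let $\kappa^{(i)}\in V_i$ be $\kappa$ with its $i$th coordinate set to zero. We say that $W$ has \emph{type} $\kappa$ if both sums in direction $i$ equal $\kappa^{(i)}$, for every $i$.

Apply Lemma~\ref{lem:cage} with $w^{(1)}=0$ and
\[
\begin{array}{lll}
w^{(3)}=(\ell+1,\ell,0), & w^{(2)}=(1,0,-\ell) & (\ell\text{ even}),\\
w^{(3)}=(1,\ell+1,0), & w^{(2)}=(-\ell,0,-\ell-1) & (\ell\text{ odd}).
\end{array}
\]
In each case the two vectors differ by an even multiple of $(1,1,1)$, so the lemma applies. Together with the cyclic shifts, we obtain cages $C_1,C_2,C_3$ of types $e_1,e_2,e_3$, with
\begin{equation}
|C_t|\le(3\ell+2)\,m_{\max}.
\label{eq:cageweight}
\end{equation}
In particular, $\rk g\ge3$.

Let $\cP\subset\cH$ be the span of the ribbons. By Lemma~\ref{lem:ribbon}(a), $\ker h=\cP^\perp$, so $\rk h=\dim\cP$. By Lemma~\ref{lem:ribbon}(b), $h(\cP)$ is the space of all arrays whose six sums vanish, which has dimension $2\sum_im_i-12$. Consequently $\cP\subset\ker g$, and
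\[
2\sum_im_i-12+\rk g=\dim\cP\le k-\rk g .
\]
Since $k=2\sum_im_i-6$, this forces $\rk g=3$ and $\cP=\ker g$. So the ribbons and $C_1,C_2,C_3$ span $\cH$, and every logical operator has a type.

\emph{Reduction to adjacent slabs:}
Suppose that $W\in\cS^\perp\setminus\cS$ has $|W|<2L$, and let $\kappa$ be its type. Split each $W_{i,s}$ into edge-disjoint simple cycles. A simple cycle of nonzero class has at least $L$ edges, and these account for at least $L$ qubits of $W$ in the slab. So a slab with $h_{i,s}(W)\ne0$ contains exactly one such cycle, which we call its \emph{loop}. The loop has class $h_{i,s}(W)$ and length below $2L$. Its displacement therefore appears in Eq.~\eqref{eq:short}.

Two nonadjacent slabs in the same direction are disjoint, so they cannot both have loops. Since $m_i\ge6$, direction $i$ has at most two slabs with loops, and if there are two they are adjacent. Comparing with the type, there is no loop if $\kappa^{(i)}=0$. Otherwise there are two adjacent slabs with loops of class $\kappa^{(i)}$. We now exclude each $\kappa$.

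\emph{Case $\kappa=0$:}
Here $h(W)=0$, so $\langle W,\cdot\rangle$ vanishes on $\cP=\ker g$. This form is nonzero on $\cH$. Hence, for some $t$, it equals 1 on every operator of type $e_t$.

Consider the $n$ symmetries $p\mapsto c+p$ and $p\mapsto c+(1,1,1)-p$, with $c\in D_3/\Lambda$. They act simply transitively on the qubits. They send adjacent slabs to adjacent slabs and preserve classes, so every image of $C_t$ has type $e_t$ and meets $W$. Summing the overlaps over all images gives $|W|\,|C_t|\ge n$. By Eq.~\eqref{eq:cageweight},
\[
|W|\ge\frac{m_1m_2m_3\Delta}{(3\ell+2)m_{\max}}\ge\frac{6\mu(\ell^2+\ell+1)}{3\ell+2}>2L .
\]

\emph{Case $\kappa=(1,1,1)$:}
The loops have class $[u]$ in all three directions if $\ell$ is odd, and class $[v]$ if $\ell$ is even. Let $i'=i+1$ in the first case and $i'=i-1$ in the second, modulo 3. By Eq.~\eqref{eq:short}, a loop in direction $i$ advances at least $\ell m_{i'}$ along the axis $i'$. It therefore has at least $\ell$ edges at each residue of that coordinate modulo $m_{i'}$.

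Choose one slab with a loop in each direction, and let $U_i$ be its set of qubits. The set $U_{i'}$ occupies only two of these residues, so $W$ has at least $\ell(\mu-2)$ qubits in $U_i\setminus U_{i'}$. The three sets $U_i\setminus U_{i'}$ are pairwise disjoint. Thus $|W|\ge3\ell(\mu-2)\ge2L$, because $\mu\ge6$.

\emph{Remaining types:}
Read cyclically, $\kappa$ contains both patterns $(1,0)$ and $(0,1)$. One of them is $u+v=(\ell+1,\ell)$ modulo 2. After a cyclic relabeling, two slabs $(3,s-1)$ and $(3,s)$ thus have loops of class $[u+v]$, lying on mutually dual lattices. Every position used by either loop has a qubit of $W$ above it, in one of the planes $s-1$, $s$, $s+1$. Lemma~\ref{lem:cross} in Appendix~\ref{app:cross} shows that there are at least $2L$ such positions, so $|W|\ge2L$.

Every case contradicts $|W|<2L$. Hence $d=2L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BB}]
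Take $(m_1,m_2,m_3)=(2j,2j,2j+2)$, and define $\pi:D_3\to\Z^2$ by
\[
\pi(\lambda)=\big(\lambda_2-\lambda_1,\ j(\lambda_3-\lambda_2)-\lambda_1\big).
\]
It sends the basis of $D_3$ to $(1,0)$, $(-1,j-1)$, and $(0,-j-1)$, which are the exponents in $f$. It is onto, since $\gcd(j-1,j+1)=1$ for even $j$.

The vectors $(1,1,1)$, $(-1,0,\ell)$, and $(\ell,-1,0)$ lie in $\Omega$ and have determinant $\pm\Delta$, so they form a basis. The map $\pi$ sends the corresponding basis of $\Lambda$ to $0$, $\vec a_1$, and $-\vec a_2$. We obtain a surjection $D_3/\Lambda\to\Z^2/\langle\vec a_1,\vec a_2\rangle$. Both groups have order $4j^2(j+1)\Delta$, so it is an isomorphism, and Theorem~\ref{thm:family} applies.
\end{proof}

\prlsection{Transversal Clifford gates}
The codes of Theorem~\ref{thm:family} keep the transversal gates described in Ref.~\cite{LC}. Ribbons and cages span $\cH$ and have even weight, so the overlap form is alternating. Choose a symplectic basis $W_1,\dots,W_k$, in which $W_a$ is paired with $W_{a^*}$. Set $\overline X_a=X(W_a)$ and $\overline Z_a=Z(W_{a^*})$.
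\begin{enumerate}
\item \emph{CNOT:} The codes are CSS, so $\mathrm{CNOT}^{\otimes n}$ between two blocks applies a CNOT to each pair of corresponding logical qubits.
\item \emph{Hadamard:} $H^{\otimes n}$ exchanges $X(W)$ and $Z(W)$. It preserves the stabilizer group and acts as $\overline X_a\leftrightarrow\overline Z_{a^*}$.
\item \emph{Phase:} $S^{\otimes n}$ maps $X(W)$ to $i^{|W|}X(W)Z(W)$. The checks have weight 8, so the stabilizer group is preserved. The logical action is $\overline X_a\mapsto\pm\overline X_a\overline Z_{a^*}$, with every $\overline Z_a$ fixed.
\end{enumerate}

\prlsection{Discussion}
Why does a longer stabilizer range not give unbounded efficiency? Each family of parallel planes supplies about $2m_i$ logical qubits, but it also supplies a ribbon of weight at most $2\sqrt{n/m_i}$. With three families, the two effects balance at $3\cdot2\cdot2^2=24$. Twisted boundary conditions are known to change the degeneracy of fracton models~\cite{RSS}. Here they also remove the short straight lines that limit the distance on an ordinary torus.

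The lattice $\Omega$ is already present in the data of Ref.~\cite{LC}. Setting all $m_i=2$ gives $f=1+x+y+x^{-1}y^{-1}$ on the torus with basis $(0,2\Delta)$, $(2,2\ell+2)$. For $\ell=3$ and $4$ these are the codes $[[104,6,12]]$ and $[[168,6,16]]$ found there. They lie outside the range of Theorem~\ref{thm:family}, yet their computed parameters agree with its formula.

Theorems~\ref{thm:k} and~\ref{thm:upper} also apply to the connected components of the abelian weight-8 stacked codes of Ref.~\cite{stacked}. The upper bound does not cover $k\le4$, higher weights, or the codes without self-duality surveyed in Ref.~\cite{race}. Nor does it cover codes without an abelian translation group. The reflection codes of Ref.~\cite{stacked} are of this kind, and some are listed with larger ratios based only on upper bounds for $d$. So are hyperbolic color codes, whose $kd^2/n$ grows with $n$ although their distance is only logarithmic~\cite{Delfosse}.

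We have not determined the shortest self-dual BB code with $kd^2/n>12.8$. Theorems~\ref{thm:k} and~\ref{thm:upper} should help in finding it, since they give $k$ and an upper bound on $d$ directly from the three integers $m_i$ and a parity computation.

\appendix

\section{Ribbon and cage operators}\label{app:ops}

All sums of qubit sets are taken modulo 2.

\begin{proof}[Proof of Lemma~\ref{lem:ribbon}]
Take a shortest closed walk $\gamma$ with displacement $\lambda$ in the dual of $\Gamma_{i,s}$. Let $P$ be the sum of the dominoes of the slab at the positions of $\gamma$. Its weight is even and at most $2\|\lambda\|_\infty$.

For any $W$, the overlap $\langle P,W\rangle$ counts the crossings of $\gamma$ with $W_{i,s}$. If $W$ is a check, then $W_{i,s}$ is a sum of face boundaries, and the count is even. So $P\in\cS^\perp$, and (a) holds. By (a) and nondegeneracy, the class of $P$ in $\cH$ depends only on $[\lambda]$.

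For (b), we may therefore add an element of $2\Lambda_i$ to $\lambda$ so that both of its in-plane coordinates are nonzero. The preimage of $P$ in $\Z^3$ is a sum of translates of one infinite periodic strip, and each strip meets every check evenly. In direction $i$, a strip contributes its path to the two neighboring slabs and nothing to the others. In the other two directions, a strip meets each slab in a finite set. It then contributes a finite cycle in the plane, whose projection to the torus has zero class.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cage}]
\emph{Junctions:}
Let $\rho_i(p)=\{p+te_i:t\ge1\}$. This ray has odd overlap exactly with the checks that contain both $p$ and $p+e_i$. A check containing $p$ has corner $p-\varepsilon$, where $\varepsilon\in\{0,1\}^3$ has the same parity as $p$. It has odd overlap with $3-\sum_i\varepsilon_i$ of the three rays. Therefore
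\[
\tau(p)=\rho_1(p)+\rho_2(p)+\rho_3(p)+
\begin{cases}\{p\}&p\text{ even},\\ \emptyset&p\text{ odd}\end{cases}
\]
meets every check evenly. The \emph{segment} from $p$ to $p+te_i$ is defined as $\rho_i(p)+\rho_i(p+te_i)$. It contains $|t|$ points.

\emph{Construction:}
Since the three vectors have even coordinate sums in each axis, there are integers $a,a',b,b',c,c'$ with
\[
\begin{aligned}
w^{(1)}&=(0,\ b+b',\ -c-c'),\\
w^{(2)}&=(a+a',\ 0,\ c'-c),\\
w^{(3)}&=(a-a',\ b'-b,\ 0).
\end{aligned}
\]
Indeed, $(a,b',-c)=\tfrac12(w^{(1)}+w^{(2)}+w^{(3)})\in\Lambda$, and this determines the other three integers. Subtracting $w^{(1)}$ or $w^{(3)}$ shows that $(a,-b,c')$ and $(a',b,-c)$ also lie in $\Lambda$.

Take the corners $o=(1,1,1)$, $o+ae_1$, $o+be_2$, and $o+ce_3$. Join $o$ to the other three by segments. Modulo $\Lambda$, the other three are joined to each other by
\[
\begin{aligned}
(o+ae_1)+b'e_2&\equiv o+ce_3,\\
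(o+ae_1)+c'e_3&\equiv o+be_2,\\
(o+be_2)+a'e_1&\equiv o+ce_3 .
\end{aligned}
\]
Let $C$ be the sum of these six segments and of the even corners. Each corner is the end of one segment in each direction. The syndrome of $C$ is thus the sum of the syndromes of the four sets $\tau(p)$, which vanish.

If $\Lambda\subset2\Z^3$, all six lengths are even and all corners are odd. Then $|C|$ is even and at most $|a|+|a'|+|b|+|b'|+|c|+|c'|$. This is the stated bound, since $|a|+|a'|=\max(|a+a'|,|a-a'|)$, and similarly for the other two pairs.

\emph{Slab classes:}
The four segments along $e_1$ and $e_2$ form a closed polygon in the plane $p_3=1$, with displacement $w^{(3)}$. A segment along $e_3$ contributes to the cycles $C_{3,s}$ only at its ends, which are corners of this polygon. So only the slabs $(3,0)$ and $(3,1)$ receive contributions.

In either slab, each side of the polygon gives a zigzag path running alongside it. Two consecutive paths terminate at endpoints of the edge located at their common corner. Because $\tau(p)$ has no syndrome, that edge is added exactly when it is needed to join them. The result is a closed walk with displacement $w^{(3)}$. The polygons in the other two directions have displacements $w^{(1)}$ and $w^{(2)}$, and the same argument applies.
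\end{proof}

\section{Two loops on dual lattices}\label{app:cross}

We keep the notation of Theorem~\ref{thm:family}, with $L=\mu\ell$. Displacements are now measured in $\Lambda$.

\begin{lemma}\label{lem:cross}
Let $\gamma$ and $\gamma'$ be simple cycles on the two mutually dual lattices on $\mathbb R^2/\Lambda_3$. Suppose that each has class $[u+v]$ and length below $2L$. Then together they use at least $2L$ positions.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:short}, each displacement is, up to sign, one of
\[
\mathbf a=\big(m_1(\ell+1),\,m_2\ell\big),\quad
\mathbf b=\big(m_1(\ell-1),\,-m_2(\ell+2)\big).
\]
Use the coordinates $\xi=(p_1+p_2)/2$ and $\zeta=(p_1-p_2)/2$, in which all edges are horizontal or vertical and have unit length. At every position, one lattice has a horizontal edge and the other has a vertical edge.

\emph{Equal displacements:}
Suppose that both displacements are $\pm(\lambda_1,\lambda_2)$. Each loop has at least $|\lambda_1+\lambda_2|/2$ horizontal edges, and all of these occupy different positions. Likewise, each has at least $|\lambda_1-\lambda_2|/2$ vertical edges. The number of positions is therefore at least
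\[
\max_\pm|\lambda_1\pm\lambda_2|=|\lambda_1|+|\lambda_2|\ge\mu(2\ell+1)>2L .
\]

\emph{Different displacements:}
Exchanging the loops if necessary, let $\gamma$ have displacement $\mathbf a$ and $\gamma'$ have displacement $\mathbf b$. In the new coordinates write $\mathbf a=(A,\alpha)$ and $\mathbf b=(\beta,B)$. Then
\begin{equation}
\begin{gathered}
A,B\ge L+\mu/2,\\
A-|\alpha|\ge L,\qquad B-|\beta|\ge L-\mu .
\end{gathered}
\label{eq:AB}
\end{equation}
The length assumption gives $A+|\alpha|<2L$ and $B+|\beta|<2L$. The second inequality implies $\ell+2<2\ell$, so $\ell\ge3$ and $L-\mu\ge2L/3$. It follows that
\begin{equation}
|\alpha|/A<1/3,\qquad|\beta|/B<1/2 .
\label{eq:slopes}
\end{equation}
Let $T$ be the number of vertical edges of $\gamma$, and $T'$ the number of horizontal edges of $\gamma'$. Since $A+T<2L$ and $B+T'<2L$,
\begin{equation}
T+|\alpha|<L,\qquad T'+|\beta|<L+\mu .
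\label{eq:TT}
\end{equation}

Lift $\gamma$ to a periodic path $\tilde\gamma$ in the plane. In each unit column, mark the first horizontal edge by which $\tilde\gamma$ crosses it. The marks are periodic, occur in the order of the columns, and define $A$ marked edges of $\gamma$. In the same way, mark $B$ vertical edges of $\gamma'$, one per row in a lift $\tilde\gamma'$.

Let $J$ be the number of positions marked by both loops. None of the $T$ vertical edges of $\gamma$ is at a marked position. So the loops use at least $A+B-J+T$ positions, and it suffices to prove
\begin{equation}
J\le T+|\alpha|+2 .
\label{eq:J}
\end{equation}
Indeed, by Eq.~\eqref{eq:AB} the number of positions is then at least $A-|\alpha|+B-2\ge2L+\mu/2-2\ge2L$.

\emph{Counting shared marks:}
We may assume $J>2$. Every doubly marked position lifts to a point that is marked on $\tilde\gamma$ and on some translate $\tilde\gamma'+\lambda$, with $\lambda\in\Lambda_3$. We may change $\lambda$ by $\mathbf b$ without changing the translate, and by $\mathbf a$ by choosing another lift. The sublattice $\langle\mathbf a,\mathbf b\rangle$ has index 2 in $\Lambda_3$. So at least $J/2$ of these positions have lifts marked on $\tilde\gamma$ and on one fixed translate of $\tilde\gamma'$. These lifts lie in distinct rows. Two of them are thus separated by a vector $(\delta\xi,\delta\zeta)$ with
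\begin{equation}
|\delta\zeta|\ge J/2-1 .
\label{eq:rows}
\end{equation}

Any two marks of $\tilde\gamma$ satisfy
\begin{equation}
\Big|\delta\zeta-\frac{\alpha}{A}\,\delta\xi\Big|\le\frac{T+|\alpha|}{2}.
\label{eq:drift}
\end{equation}
To see this, shift one mark by a multiple of $\mathbf a$ so that $0\le\delta\xi<A$. This does not change the left side. The path between the marks is now part of one period, which has $(T+\alpha)/2$ upward steps and $(T-\alpha)/2$ downward steps. Hence
\begin{equation}
-\frac{T-\alpha}{2}\le\delta\zeta\le\frac{T+\alpha}{2}.
\label{eq:period}
\end{equation}
Since $\alpha\,\delta\xi/A$ lies between $0$ and $\alpha$, Eq.~\eqref{eq:drift} follows. The same argument for $\gamma'$ gives $|\delta\xi-\beta\,\delta\zeta/B|\le(T'+|\beta|)/2$.

For our two points, Eqs.~\eqref{eq:slopes} and~\eqref{eq:TT} now yield
\[
|\delta\zeta|<\frac L2+\frac{|\delta\xi|}{3},\qquad
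|\delta\xi|<\frac{L+\mu}{2}+\frac{|\delta\zeta|}{2}.
\]
Eliminating $\delta\zeta$ gives
\[
|\delta\xi|<\frac{9L+6\mu}{10}\le L+\frac\mu2\le A .
\]
So the two points already lie within one period of $\tilde\gamma$, and Eq.~\eqref{eq:period} gives $|\delta\zeta|\le(T+|\alpha|)/2$. Together with Eq.~\eqref{eq:rows}, this proves Eq.~\eqref{eq:J}.
\end{proof}

\end{document}
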